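\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{{\mathbb{S}^2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Global solutions of the surface Stokes-Helfrich model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 35R37, 53E40, 74K15, 76D07}
\keywords{Fluid membranes, surface Stokes equations, Helfrich energy, Cauchy-Green tensor, conformal parametrizations, weak solutions, partial regularity}

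\begin{abstract}
The surface Stokes-Helfrich model describes a closed, inextensible, viscous membrane which relaxes its bending energy with no fluid around it. We give an existence theory for this model. With friction, the problem is locally well posed for surfaces of any genus with nonconstant mean curvature. For spheres below the Li-Yau energy threshold, we construct global weak solutions. They remain embedded, are classical outside a compact null set of times, and approach the set of Helfrich equilibria. Since no Korn inequality holds on a moving surface, we follow an idea of Kru\v{z}\'{\i}k and Voso and express the viscous stress through the time derivative of the Cauchy-Green tensor alone. In conformal coordinates, this gives a continuity equation for the metric, with estimates independent of the friction. Without friction, the velocity is not controlled at all. In this case we obtain global relaxed solutions, and global weak solutions if the initial surface is axisymmetric or if the evolving metric never admits a continuous bending.
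\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the motion of a closed surface $\Gamma(t)\subset\R^3$ which flows like an incompressible viscous fluid in the tangential directions and resists bending like an elastic shell. When inertia and the ambient fluid are neglected, the motion is governed by the \emph{surface Stokes-Helfrich model}
\begin{align}
&\gamma v-\dv_\Gamma(2\mu D_\Gamma v+qP)=(\lambda-\e)\,n\quad\text{on }\Gamma(t),\label{eq1}\\
&\dv_\Gamma v=0\quad\text{on }\Gamma(t),\qquad \int_{\Gamma(t)}v\cdot n\;\d A=0,\label{eq2}\\
&\Gamma(t)\text{ has normal velocity }v\cdot n,\qquad \Gamma(0)=\Gamma_0.\label{eq3}
\end{align}
Here, $v$ is the material velocity, $n$ the unit normal, $P$ the projection onto the tangent plane, and $D_\Gamma v$ the surface rate of strain. The constant $\mu>0$ is the surface viscosity, and $\gamma\geq0$ is a friction coefficient. The tension $q(t,x)$ and the pressure $\lambda(t)$ are the multipliers for the two constraints in \eqref{eq2}. Finally, $\e$ is the $L^2$-gradient of the Helfrich energy \cite{Helfrich}
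$$
E(\Gamma)=\frac14\int_\Gamma (H-c_0)^2\;\d A,
$$
where $H$ is the sum of the principal curvatures and $c_0\in\R$ is the spontaneous curvature. For $c_0=0$, this is the Willmore energy $W$.

The model combines the surface fluid of {\sc Scriven} \cite{Scriven} with bending elasticity. It goes back to {\sc Arroyo \& DeSimone} \cite{AD} and is in regular use in simulations of lipid membranes, see for instance \cite{IPV,TMA}. Its analysis has remained open: {\sc Nitschke, Porrmann, \& Voigt} \cite{NPV} recently recorded that no theoretical results are known for it. Results exist for three neighboring problems. If the inertia of the membrane is kept, local well-posedness was proved by {\sc Wang, Zhang, \& Zhang} \cite{WZZ} and by {\sc Abels, Liu, \& Poiatti} \cite{ALP}. If the membrane is immersed in a Stokes fluid, {\sc K\"ohne \& Lengeler} \cite{KL} proved local well-posedness, and {\sc Lengeler} \cite{Le2} proved global existence near local minimizers of $E$. Global results far from equilibrium are available for $L^2$-gradient flows, in which the surface fluid is absent. {\sc Kuwert \& Sch\"atzle} \cite{KS} showed that the Willmore flow of a sphere with $W\leq8\pi$ exists for all times, and {\sc Rupp, Scharrer, \& Schlierf} \cite{RSS} treated the constrained Helfrich flow below explicit energy thresholds.

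The main obstacle in \eqref{eq1}--\eqref{eq3} is the degeneracy of the dissipation. A normal field $Vn$ has rate of strain $VA$, where $A$ is the shape operator. No derivative of $V$ is therefore controlled, and for $\gamma=0$ not even $V$ itself, as is seen on a planar part of $\Gamma$. In other words, Korn's inequality fails, and there is no bulk fluid to restore it.

{\sc Kru\v{z}\'{\i}k \& Voso} \cite{KV} met the same obstacle when deriving solid viscoelastic membranes by dimension reduction. They observed that the viscous stress involves the velocity only through the time derivative of the Cauchy-Green tensor, which is a function even when the velocity gradient is not. They then obtained compactness in time for this tensor, and reconstructed from it the part of the deformation gradient for which no time estimate is available. We apply this idea to fluid membranes. A fluid has no reference metric, so its energy does not bound the Cauchy-Green tensor in material coordinates. Below the threshold $8\pi$, it does so in conformal coordinates on the round sphere. There the tensor equals $\varrho\,{\rm Id}$, inextensibility becomes
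$$
\partial_t\varrho+\dv(\varrho U)=0,
$$
and the viscous dissipation bounds the tangent field $U$ in $L^2(0,\infty;H^1)$. Neither this equation nor the viscous stress contains the time derivative of the parametrization.

\medskip
\noindent{\bf Main Theorem} (informal). {\it Let $\mu>0$.
\begin{enumerate}
\item[{\rm i)}] If $\gamma>0$, every smooth closed immersed surface with nonconstant mean curvature is the initial value of a unique maximal classical solution {\rm(Theorem \ref{T1})}.
\end{enumerate}
Let now $\Gamma_0$ be a sphere satisfying {\rm(A1)--(A2)} below. For $c_0=0$, this means that $\Gamma_0$ is not round and $W(\Gamma_0)<8\pi$.
\begin{enumerate}
\item[{\rm ii)}] If $\gamma>0$, there is a global weak solution consisting of embedded spheres. It is classical outside a compact null set of times, and it approaches the set of equilibria smoothly as $t\to\infty$ {\rm(Theorem \ref{T2})}.
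\item[{\rm iii)}] If $\gamma=0$, there is a global relaxed solution. There is a global weak solution if $\Gamma_0$ is a surface of revolution, and also if the metric of the relaxed solution is never bendable {\rm(Theorem \ref{T3})}.
\end{enumerate}}
\medskip

No closeness to an equilibrium is assumed. Spheres with $W<8\pi$ realize every isoperimetric ratio \cite{Schygulla}.

Two further ingredients are needed, because $E$, unlike the energy in \cite{KV}, is critical with respect to scaling. The first is a bound for the curvature in $L^4$ in terms of the bending force in a negative Sobolev norm (Lemma \ref{Curv}). It uses the divergence form of the Willmore operator, as in {\sc Rivi\`ere} \cite{Riviere}, and the exclusion of bubbles from \cite{KS}. The second is the approximation scheme. We follow the classical solution until shortly before it breaks down, smooth the surface by the Willmore flow, and restart. The smoothing is applied only while the bending force is very large, so that its total effect vanishes in the limit. Conformal coordinates were used for fluid membranes in \cite{WZZ}, and a balanced conformal gauge was used for the Willmore flow by {\sc Palmurella \& Rivi\`ere} \cite{PR}. The reduction to a mobility operator in Section \ref{S4} is modeled on \cite{Le1}, and the argument for partial regularity is that of {\sc Leray} \cite{Leray}.

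Section \ref{S2} describes the model, its conformal form, and the scheme. Section \ref{S3} contains the auxiliary estimates, the notions of solutions, and the precise statements. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S4}, \ref{S5}, and \ref{S6}. The results taken from the literature are stated in the appendices.

\section{Model}\label{S2}

After fixing the notation, we describe the model in geometric and in conformal variables, and we introduce the approximation scheme.

\subsection{Notation}
Let $\Sigma$ be a closed, connected, oriented surface and let $f:\Sigma\to\R^3$ be an immersion. We write $\Gamma$ for the immersed surface and identify fields on $\Gamma$ with fields on $\Sigma$. We set $P={\rm Id}-n\otimes n$. For $\varphi:\Gamma\to\R^3$, the rows of $\nabla_\Gamma\varphi$ are the tangential gradients of the components of $\varphi$, and
$$
D_\Gamma\varphi=\tfrac12P(\nabla_\Gamma\varphi+\nabla_\Gamma\varphi^T)P,\qquad \dv_\Gamma\varphi=\operatorname{tr}\nabla_\Gamma\varphi .
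$$
We put $A=\nabla_\Gamma n$, $H=\operatorname{tr}A$, $A^\circ=A-\frac12HP$, and $m=Hn$. The Gauss curvature is $K$, the area is $|\Gamma|$, and the volume is $\Vol(\Gamma)=\frac13\int_\Gamma f\cdot n\,\d A$. Embedded surfaces carry the outer normal. A \emph{sphere} is a surface with $\Sigma=\Sp$.

The operators $\nabla$, $\dv$, $\Delta$ without subscript refer to the round unit sphere $\Sp$, whose points are denoted by $z$, and $\|\cdot\|_s$ is the norm of $L^s(\Sp)$. For a tangent field $U$ on $\Sp$, the trace-free part of its symmetric covariant derivative is $\mathring DU$.

\subsection{Geometric configuration}
The $L^2$-gradients of $W=\frac14\int_\Gamma H^2\,\d A$ and of $E$ are
\begin{equation}\label{grad}
\w=-\tfrac12\bigl(\Delta_\Gamma H+|A^\circ|^2H\bigr),\qquad \e=\w-c_0K+\tfrac14c_0^2H .
\end{equation}
Smooth solutions of \eqref{eq1}--\eqref{eq3} conserve area and volume. Testing \eqref{eq1} with $v$ gives
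\begin{equation}\label{enid}
\frac{\d}{\d t}E(\Gamma(t))=-\D,\qquad \D:=\int_\Gamma\bigl(\gamma|v|^2+2\mu|D_\Gamma v|^2\bigr)\;\d A .
\end{equation}

\subsubsection{Assumptions}
We work under the following hypotheses.
\begin{itemize}
\item[\textbf{(A0)}] $\mu>0$, $\gamma\geq0$, and $c_0\in\R$.
\item[\textbf{(A1)}] $\Gamma_0$ is a smooth embedded sphere which is not round.
\item[\textbf{(A2)}] $E(\Gamma_0)^{1/2}+\frac12|c_0|\,|\Gamma_0|^{1/2}<(8\pi)^{1/2}$.
\end{itemize}
Round spheres are stationary, so nothing is lost by excluding them. For $\delta>0$, let $\Ad$ be the set of smooth embedded spheres with
$$
W(\Gamma)\leq8\pi-\delta,\qquad \tfrac12|\Gamma_0|\leq|\Gamma|\leq2|\Gamma_0|,\qquad 36\pi\Vol(\Gamma)^2\leq(1-\delta)|\Gamma|^3 .
$$
One has $W^{1/2}\leq E^{1/2}+\frac12|c_0||\Gamma|^{1/2}$. Hence, by (A1)--(A2), the isoperimetric inequality, and Theorem \ref{Mono}, we can fix $\delta,\eta>0$ such that every smooth immersed sphere with
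\begin{equation}\label{trap}
E(\Gamma)\leq E(\Gamma_0),\qquad \bigl||\Gamma|-|\Gamma_0|\bigr|+|\Vol(\Gamma)-\Vol(\Gamma_0)|\leq\eta
\end{equation}
belongs to $\Ad$. We also set $\Ad_R:=\{\Gamma\in\Ad:\|\w\|_{L^2(\Gamma)}\leq R\}$. Outside Section \ref{S4}, constants $C$ depend only on $\Gamma_0$, $\mu$, $c_0$, and an upper bound for $\gamma$. Further dependences are shown by subscripts.

\subsection{Conformal configuration}
Let $\B$ be the set of bi-Lipschitz embeddings $f\in H^2(\Sp;\R^3)$ whose Cauchy-Green tensor has the form
$$
\nabla f^T\nabla f=\varrho\,{\rm Id}\quad\text{a.e. in }\Sp .
$$
We call $\varrho=\varrho_f$ the conformal factor of $f$. For $f\in\B$ and a positively oriented orthonormal frame, we have $\varrho n=\partial_1f\times\partial_2f$ and
\begin{equation}\label{conf}
\d A=\varrho\,\d z,\qquad \nabla_\Gamma\varphi=\varrho^{-1}\nabla\varphi\nabla f^T,\qquad \Delta_\Gamma=\varrho^{-1}\Delta,\qquad \Delta f=-\varrho\,m .
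\end{equation}
In particular, $A\in L^2$ and $E(f)$ is defined. A \emph{balanced parametrization} of a smooth embedded sphere is an orientation-preserving conformal parametrization with $\int_\Sp z\varrho\,\d z=0$. We fix one, $f_0$, for $\Gamma_0$.

Let $f(t)\in\B$ be a smooth family, and let $v$ have the same normal component as $\partial_tf$. Then
\begin{equation}\label{defU}
v=\partial_tf+\nabla f\,U
\end{equation}
for a unique tangent field $U$ on $\Sp$. With $\mathcal L_U$ the Lie derivative, we find
$$
\nabla f^T\nabla v+\nabla v^T\nabla f=(\partial_t+\mathcal L_U)(\varrho\,{\rm Id})=\bigl(\partial_t\varrho+\dv(\varrho U)\bigr){\rm Id}+2\varrho\mathring DU .
$$
Equivalently,
\begin{equation}\label{CG}
D_\Gamma v=\frac{\partial_t\varrho+\dv(\varrho U)}{2\varrho}\,P+\St(f,U),\qquad \St(f,U):=\varrho^{-1}\nabla f\,\mathring DU\,\nabla f^T .
\end{equation}
The tensor $\St(f,U)$ is trace-free, and $|\St(f,U)|=|\mathring DU|$. Thus, $\dv_\Gamma v=0$ if and only if
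\begin{equation}\label{cont}
\partial_t\varrho+\dv(\varrho U)=0,
\end{equation}
and in that case $D_\Gamma v=\St(f,U)$. For weak solutions, $\St(f,U)$ replaces $D_\Gamma v$.

\subsection{Approximation scheme}\label{Scheme}
Let $\gamma>0$, and let $L\geq1$ be so large that $\Gamma_0\in\Ad_L$. By Lemma \ref{Life} below, classical solutions starting in $\Ad_L$ exist at least for a time $\tau(\gamma,L)>0$. We begin with $\Gamma_0$ at $t_0=0$. Given a surface in $\Ad_L$ at time $t_k$, we proceed as follows.
\begin{enumerate}
\item[(a)] Let $T_k$ be the final time of the maximal classical solution starting from this surface. If $T_k=\infty$, we follow this solution forever. Otherwise, we follow it up to the time
$$
t_{k+1}:=T_k-\min\{\tau(\gamma,L)/2,\,1/L\}.
$$
\item[(b)] We keep the time $t_{k+1}$ frozen and move the surface with velocity $-\w n$ in an auxiliary time $s$. We stop at the first $s\geq0$ with $\|\w\|_{L^2(\Gamma)}\leq L$. The result is the datum at time $t_{k+1}$.
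\end{enumerate}
The paths in (b) are called \emph{smoothing arcs}. We show in Subsection \ref{S51} that the scheme is well defined for large $L$.

\section{Preliminaries and main results}\label{S3}

This section provides the weak form of the force balance and the estimates on which the proofs rest. We then define solutions and state the theorems.

\subsection{Variational framework}
Along the variation $f+s\varphi$, the area element changes at the relative rate $\dv_\Gamma\varphi$, and $H$ changes at the rate $-n\cdot\Delta_\Gamma\varphi-2A:\nabla_\Gamma\varphi$. Hence,
\begin{equation}\label{DE}
\langle DE(f),\varphi\rangle=\int_\Gamma(H-c_0)\Bigl(-\tfrac12n\cdot\Delta_\Gamma\varphi+\bigl(\tfrac14(H-c_0)P-A\bigr):\nabla_\Gamma\varphi\Bigr)\;\d A .
\end{equation}
By \eqref{conf}, this makes sense for $f\in\B$ and $\varphi\in C^2(\Sp;\R^3)$. For smooth $f$, it equals $\int_\Gamma\e\,n\cdot\varphi\,\d A$. The case $c_0=0$ reads
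\begin{equation}\label{DW}
\langle DW(f),\varphi\rangle=\int_\Sp\bigl(-\tfrac12m\cdot\Delta\varphi+Z:\nabla\varphi\bigr)\;\d z,\qquad Z:=H\bigl(\tfrac14HP-A\bigr)\nabla f,
\end{equation}
where $|Z|\leq2|m||\nabla n|$. An integration by parts gives
\begin{equation}\label{DEDW}
\langle DE(f)-DW(f),\varphi\rangle=\int_\Gamma\bigl(\tfrac12c_0(A-HP)+\tfrac14c_0^2P\bigr):\nabla_\Gamma\varphi\;\d A .
\end{equation}
With $\St$ the rate of strain, the weak form of \eqref{eq1} is
\begin{equation}\label{weak}
\int_\Gamma\Bigl((\gamma v-\lambda n)\cdot\varphi+(2\mu\St+qP):\nabla_\Gamma\varphi\Bigr)\;\d A+\langle DE(f),\varphi\rangle=0
\end{equation}
for all $\varphi\in C^\infty(\Sp;\R^3)$.

We shall often use the following observation. Let $f_j\in\B$ be uniformly bi-Lipschitz, with $f_j\rightharpoonup f$ in $H^2$. By Rellich's theorem and \eqref{conf}, $f\in\B$ and
\begin{equation}\label{wc}
(\nabla f_j,\varrho_j,\varrho_j^{-1},n_j)\to(\nabla f,\varrho,\varrho^{-1},n)\ \text{ in }L^s\text{ for all }s<\infty,\qquad (A_j,m_j)\rightharpoonup(A,m)\ \text{ in }L^2 .
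\end{equation}
In particular, area and volume converge, and $E(f)\leq\liminf_j E(f_j)$.

\subsection{Auxiliary results}

\begin{lemma}[Uniform parametrizations]\label{Par}
Every $\Gamma\in\Ad$ has a balanced parametrization $f$, unique up to a rotation of $\Sp$. It satisfies
\begin{equation}\label{bilip}
\|\nabla f\|_{H^1}\leq C,\qquad C^{-1}|z-z'|\leq|f(z)-f(z')|\leq C|z-z'| ,
\end{equation}
and, for all $\alpha,\beta\in\R$,
\begin{equation}\label{nondeg}
|\alpha|+|\beta|\leq C\sup\Bigl\{\int_\Gamma(\alpha+\beta H)\,n\cdot\varphi\;\d A\;:\;\|\varphi\|_{C^2(\Sp)}\leq1\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
$\bullet$ {\it Step 1: The conformal factor.}
Theorem \ref{LS} gives a conformal parametrization with $\|\nabla f\|_{H^1}+\|\log\varrho\|_\infty\leq C$. By Theorem \ref{Bal}, it becomes balanced after a M\"obius transformation, which is unique up to a rotation. These transformations stay in a compact set. Indeed, a divergent sequence of M\"obius maps has a subsequence which tends to a constant outside one point, and so it cannot balance densities that are uniformly bounded above and below. The bound therefore persists.

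$\bullet$ {\it Step 2: The lower Lipschitz bound.}
We use the quantity $\Theta$ of Theorem \ref{Mono}. Its integrand is at least $(1/R-|H|/4)^2$, and $\Theta_\Gamma\leq W/4$. Hence,
\begin{equation}\label{area}
|\Gamma\cap B_R(x)|\leq8\pi R^2\qquad\text{for all }x\text{ and }R.
\end{equation}
Let $x=f(z)$, $x'=f(z')$, $d=|x-x'|>0$, and $R=\Lambda d$ with $\Lambda\geq2$. Suppose that $x$ and $x'$ lie in different components $O$ and $O'$ of $\Gamma\cap B_R(x)$. On $B_{R-d}(x')\subset B_R(x)$, the integrands of $\Theta_{O'}(x,R)$ and $\Theta_{O'}(x',R-d)$ differ by at most $C\Lambda^{-1}(R^{-2}+R^{-1}|H|)$. By \eqref{area} and Theorem \ref{Mono},
$$
2\pi-\delta/4\geq\Theta_O(x,R)+\Theta_{O'}(x,R)\geq\pi+\Theta_{O'}(x',R-d)-C/\Lambda\geq2\pi-C/\Lambda .
$$
We fix $\Lambda$ so large that this is impossible. Then $x$ and $x'$ lie in the same component $O$. If $R\geq1$, the lower bound in \eqref{bilip} is trivial. Let $R<1$, and take a maximal $R$-separated subset of $f^{-1}(O)$. The discs of radius $R/2$ around its points have disjoint images of area at least $R^2/C$, all contained in $B_{CR}(x)$. By \eqref{area}, there are at most $C$ such points. Since $f^{-1}(O)$ is connected, $|z-z'|\leq CR=C\Lambda d$.

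$\bullet$ {\it Step 3: Proof of \eqref{nondeg}.}
If \eqref{nondeg} fails, then \eqref{bilip} and \eqref{wc} provide, after translations, a limit $f\in\B$ and $(\alpha,\beta)\neq(0,0)$ with $\alpha+\beta H=0$. Thus $H$ is constant, and elliptic regularity for $\Delta f=-H\,\partial_1f\times\partial_2f$ shows that $f$ is smooth. By Hopf's theorem, $f(\Sp)$ is round. This contradicts the inequality $36\pi\Vol(\Gamma)^2\leq(1-\delta)|\Gamma|^3$, which passes to the limit.
\end{proof}

From now on, surfaces in $\Ad$ carry a balanced parametrization. By \eqref{bilip}, the norms of $L^s$ and $W^{1,s}$ on $\Gamma$ and on $\Sp$ are uniformly equivalent.

\begin{lemma}[Curvature estimate]\label{Curv}
For $\Gamma\in\Ad$, let $N:=\sup\{\langle DW(f),\varphi\rangle:\varphi\text{ smooth},\ \|\Delta\varphi\|_{4/3}\leq1\}$. Then,
\begin{equation}\label{curv}
\|\nabla f\|_{W^{1,4}}\leq C(1+N)\qquad\text{and}\qquad N\leq C(1+\|\w\|_2)^{1/4}.
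\end{equation}
\end{lemma}

\begin{proof}
Since $DW(f)$ vanishes on constants, the Hahn-Banach theorem gives $G\in L^4$ with $\|G\|_4=N$ and $\langle DW(f),\varphi\rangle=\int_\Sp G\cdot\Delta\varphi\,\d z$. By \eqref{DW},
\begin{equation}\label{ell}
\Delta\bigl(\tfrac12m+G\bigr)=-\dv Z,\qquad |Z|\leq2|m||\nabla n| .
\end{equation}
These relations, and the integral of $|\nabla n|^2$, keep their form in every conformal chart.

$\bullet$ {\it Step 1: A local estimate.}
Consider \eqref{ell} in a conformal chart over the unit disc $B\subset\R^2$. Let $\zeta\in C_c^\infty(B)$ equal $1$ on $\frac12B$. Given a smooth $k$, solve $\Delta\psi=k$ with $\psi=0$ on $\partial B$, so that $\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^4}\leq C\|k\|_{L^{4/3}}$. We test \eqref{ell} with $\zeta\psi$ and take the supremum over $k$. With all norms taken on $B$, this gives
$$
\|\zeta m\|_{L^4}\leq C\Bigl(\|G\|_{L^4}+(1+\|\nabla n\|_{L^2})\|m\|_{L^2}+\|\nabla n\|_{L^2}\|\zeta m\|_{L^4}\Bigr).
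$$
The left-hand side is finite, as $\Gamma$ is smooth. The last term can thus be absorbed if $\|\nabla n\|_{L^2}^2\leq\eps_0$, for an absolute constant $\eps_0>0$.

Let $r$ be the largest number in $(0,1/2]$ such that $\int_{B_{2r}(z)}|\nabla n|^2\leq\eps_0$ for all geodesic discs $B_{2r}(z)\subset\Sp$. In dilated stereographic charts, the estimate above becomes
$$
\|m\|_{L^4(B_r(z))}\leq C\bigl(\|G\|_{L^4(B_{2r}(z))}+r^{-1/2}\|m\|_{L^2(B_{2r}(z))}\bigr).
$$
Summing fourth powers over a cover with bounded overlap, we get
\begin{equation}\label{m4}
\|m\|_4\leq C(N+r^{-1/2}).
\end{equation}

$\bullet$ {\it Step 2: Blow-up.}
We claim that $r^{-1/2}\leq C(1+N)$. Otherwise, there are $\Gamma_j\in\Ad$ with $r_j^{1/2}(1+N_j)\to0$. For large $j$, some disc $B_{2r_j}(z_j)$ then has $\int|\nabla n_j|^2=\eps_0$. Let $\pi_j:\R^2\to\Sp$ be a dilated stereographic chart centered at $z_j$ which maps $B$ onto this disc, and set
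$$
F_j:=r_j^{-1}\bigl(f_j\circ\pi_j-f_j(z_j)\bigr).
$$
On every fixed disc and for large $j$, the maps $F_j$ are conformal and bi-Lipschitz, with a constant independent of the disc. They satisfy \eqref{ell} with $\tilde m_j=r_jm_j\circ\pi_j$ and $\tilde G_j=r_jG_j\circ\pi_j$.

By \eqref{m4}, $\tilde m_j$ is bounded in $L^4_{\rm loc}$, and $\tilde G_j\to0$ in $L^4_{\rm loc}$. The corresponding tensors $\tilde Z_j$ are bounded in $L^{4/3}_{\rm loc}$. Hence, $\frac12\tilde m_j+\tilde G_j$ is bounded in $W^{1,4/3}_{\rm loc}$, and a subsequence of $\tilde m_j$ converges in $L^2_{\rm loc}$. By the last identity in \eqref{conf}, a subsequence of $F_j$ converges weakly in $W^{2,4}_{\rm loc}$, and strongly in $C^1_{\rm loc}\cap H^2_{\rm loc}$. The limit $F:\R^2\to\R^3$ is conformal and bi-Lipschitz, and it satisfies
$$
\Delta F=-\varrho m,\qquad \tfrac12\Delta m=-\dv Z,\qquad \int_B|\nabla n|^2=\eps_0,\qquad \int_{\R^2}|\nabla n|^2<\infty .
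$$
Now $Z\in L^2_{\rm loc}$, so that $m\in H^1_{\rm loc}$ and $F\in W^{2,s}_{\rm loc}$ for all $s<\infty$. Each further use of the two equations gains one derivative. Thus, $M:=F(\R^2)$ is a smooth, properly embedded Willmore surface with $A\in L^2(M)$, and it is not a plane.

$\bullet$ {\it Step 3: Exclusion of the bubble.}
By scale invariance and Fatou's lemma, $M$ satisfies \eqref{area} and $\Theta_M(0,R)\leq2\pi-\delta/4$ for all $R$. As $H\in L^2(M)$, we have $R^{-1}\int_{M\cap B_R(0)}|H|\,\d A\to0$ as $R\to\infty$. Consequently,
$$
\limsup_{R\to\infty}\frac{|M\cap B_R(0)|}{\pi R^2}<2 .
$$
By Theorem \ref{KS}.(ii), an inversion turns $M$ into a smooth embedded Willmore sphere, and this sphere is round by Theorem \ref{Bryant}. Then $M$ is a plane, a contradiction. The claim, \eqref{m4}, and $\Delta f=-\varrho m$ give the first estimate in \eqref{curv}.

$\bullet$ {\it Step 4: The second estimate.}
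Let $\|\Delta\varphi\|_{4/3}\leq1$, so that $\|\nabla\varphi\|_4\leq C$. For $s\in(0,1]$, the function $\varphi_s=\exp(s\Delta)\varphi$ satisfies
$$
\|\varphi-\varphi_s\|_2\leq Cs^{3/4},\qquad \|\Delta\varphi_s\|_2+\|\nabla\varphi_s\|_\infty\leq Cs^{-1/4}.
$$
We use the gradient $\w$ for $\varphi-\varphi_s$ and formula \eqref{DW} for $\varphi_s$. This gives $N\leq C(s^{3/4}\|\w\|_2+s^{-1/4})$, and we choose $s=(1+\|\w\|_2)^{-1}$.
\end{proof}

\begin{lemma}[Estimates in terms of the dissipation]\label{Stress}
Let $\Gamma\in\Ad$.
\begin{enumerate}
\item[{\rm i)}] Every smooth solution $(v,q,\lambda)$ of \eqref{eq1}--\eqref{eq2} on $\Gamma$ satisfies
$$
\|q\|_{4/3}+|\lambda|+\|\nabla f\|_{W^{1,4}}+\|m\|_{W^{1,4/3}}\leq C(1+\D^{1/2}).
$$
\item[{\rm ii)}] If such a solution has $\D\leq R$, then $\|\w\|_2\leq C_R$.
\item[{\rm iii)}] If $\Gamma\in\Ad_R$, then $\|\nabla f\|_{H^3}\leq C_R$.
\end{enumerate}
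\end{lemma}

\begin{proof}
$(i)$ Let $k$ be smooth with $\int_\Gamma k\,\d A=0$, and solve $\Delta\xi=\varrho k$. The tangential field $\varphi=\varrho^{-1}\nabla f\,\nabla\xi$ has $\dv_\Gamma\varphi=k$. Since $\|\nabla\xi\|_\infty+\|\nabla\xi\|_{H^1}\leq C\|k\|_4$, estimate \eqref{bilip} gives $\|\varphi\|_{H^1}\leq C\|k\|_4$. Testing \eqref{eq1} with $\varphi$, we obtain
\begin{equation}\label{qk}
\Bigl|\int_\Gamma qk\;\d A\Bigr|\leq C\D^{1/2}\|\varphi\|_{H^1}.
\end{equation}
Thus, $\|q-\bar q\|_{4/3}\leq C\D^{1/2}$, where $\bar q$ is the mean of $q$ over $\Gamma$. For an arbitrary test field $\varphi$, equation \eqref{weak} now yields
$$
\Bigl|\langle DE(f),\varphi\rangle+\int_\Gamma(\bar qH-\lambda)\,n\cdot\varphi\;\d A\Bigr|\leq C\D^{1/2}\|\varphi\|_{W^{1,4}} .
$$
By \eqref{DE}, $|\langle DE(f),\varphi\rangle|\leq C\|\varphi\|_{C^2}$. Hence, \eqref{nondeg} gives $|\bar q|+|\lambda|\leq C(1+\D^{1/2})$. Together with \eqref{DEDW}, this shows that
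$$
|\langle DW(f),\varphi\rangle|\leq C(1+\D^{1/2})\|\varphi\|_{W^{1,4}} .
$$
Since $W^{2,4/3}\hookrightarrow W^{1,4}$, we get $N\leq C(1+\D^{1/2})$, and Lemma \ref{Curv} bounds $\|\nabla f\|_{W^{1,4}}$. Finally, $\|Z\|_{4/3}\leq C\|m\|_4$. By \eqref{DW}, the norm of $\Delta m$ in $(W^{1,4})'$ is at most $C(1+\D^{1/2})$, which gives the bound on $m$.

$(ii)$ By $(i)$, $\|\nabla f\|_{W^{1,4}}\leq C_R$. The field $\varphi$ in \eqref{qk} then satisfies $\|\varphi\|_{H^1}\leq C_R\|k\|_2$, so that $\|q\|_2\leq C_R$. The normal component of \eqref{eq1} is
\begin{equation}\label{normal}
\e=\lambda-\gamma\,v\cdot n-(2\mu D_\Gamma v+qP):A .
\end{equation}
In view of \eqref{grad}, $\|\w\|_{4/3}\leq C_R$. The equations
\begin{equation}\label{boot}
\Delta H=-\varrho\,(2\w+|A^\circ|^2H),\qquad \Delta f=-\varrho Hn
\end{equation}
now bound $H$ in $W^{2,4/3}$, and then $\nabla f$ in $W^{2,4}$. Hence, $\|A\|_\infty\leq C_R$, and \eqref{normal} gives the claim.

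$(iii)$ Lemma \ref{Curv} bounds $\nabla f$ in $W^{1,4}$. As in $(ii)$, \eqref{boot} bounds it in $W^{2,4}$. A second use of \eqref{boot} bounds $H$ in $H^2$, and then $\nabla f$ in $H^3$.
\end{proof}

The next lemma is our substitute for Korn's inequality. It controls $U$, and hence the evolution of the Cauchy-Green tensor, but not $v$.

\begin{lemma}[Choice of the gauge]\label{Gauge}
Let $\Gamma(t)\in\Ad$, $t\in[0,T]$, be a smooth family with normal velocity $v\cdot n$, where $v$ is a smooth field. Every balanced parametrization of $\Gamma(0)$ extends uniquely to a smooth family of balanced parametrizations $f(t)$ for which the field $U$ in \eqref{defU} satisfies $\int_\Sp z\times U\,\d z=0$. Moreover,
\begin{equation}\label{Ubound}
\|U\|_{W^{1,s}}\leq C\|D_\Gamma v\|_s\qquad\text{for }s\in\{4/3,2\}.
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{Bal} gives a smooth family $\hat f(t)$ of balanced parametrizations with the prescribed initial value. Let $\hat U$ be its field. Every other such family is $\hat f(t)\circ Q(t)$, with $Q(t)\in SO(3)$ and $Q(0)={\rm Id}$. Its field is $U(z)=Q^T(\hat U(Qz)-\dot Qz)$. The normalization thus says that $\dot QQ^T$ has axial vector $\frac3{8\pi}\int_\Sp z\times\hat U\,\d z$. This linear differential equation determines $Q$.

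The operator $\mathring D$ is elliptic on $\Sp$, and its kernel consists of the fields $b-(b\cdot z)z+\omega\times z$ with $b,\omega\in\R^3$. Write $U=U_0+U_1$, where $U_0$ is the $L^2$-projection of $U$ onto this kernel. By ellipticity and \eqref{CG},
$$
\|U_1\|_{W^{1,s}}\leq C\|\mathring DU\|_s\leq C\|D_\Gamma v\|_s .
$$
The normalization gives $\omega=0$, so that $U_0\cdot b=|U_0|^2$. We differentiate $\int_\Sp z\varrho\,\d z=0$ in time, use the trace of \eqref{CG}, and multiply by $b$. This gives
$$
\int_\Sp\varrho|U_0|^2\;\d z=-\int_\Sp\varrho\,\bigl(U_1\cdot b+(b\cdot z)\dv_\Gamma v\bigr)\;\d z .
$$
The left-hand side is at least $|b|^2/C$, and \eqref{Ubound} follows.
\end{proof}

\begin{lemma}[Stability of the force balance]\label{Clos}
Let $I$ be a bounded interval and let $\gamma_j\to\gamma$. For $t\in I$, let $f_j(t)$ be a balanced parametrization of a surface in $\Ad$. On this surface, let $(v_j,q_j,\lambda_j)(t)$ be a smooth solution of \eqref{eq1}--\eqref{eq2} with friction $\gamma_j$ and with $D_\Gamma v_j=\St(f_j,U_j)$. Assume that all fields are measurable in $t$, that $\sup_j\int_I\D_j\,\d t<\infty$, and that
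$$
f_j(t)\to f(t)\ \text{ in }L^2\text{ for every }t\in I,\qquad U_j\rightharpoonup U\ \text{ in }L^2(I;H^1).
$$
If $\gamma>0$, assume also that $v_j\rightharpoonup v$ in $L^2(I;L^2)$.

Then, $f(t)\in\B$ satisfies \eqref{bilip}, $\nabla f\in L^2(I;W^{1,4})$, and $E(f_j)\to E(f)$ in $L^1(I)$. Along a subsequence, $(q_j,\lambda_j)\rightharpoonup(q,\lambda)$ in $L^2(I;L^{4/3}\times\R)$, and \eqref{weak} holds with $\St=\St(f,U)$ for a.e. $t\in I$. If $\gamma=0$, the term $\gamma v$ is absent.
\end{lemma}

\begin{proof}
By Lemma \ref{Par}, \eqref{wc} holds for every $t$. Lemma \ref{Stress}.$(i)$ gives the bound on $\nabla f$ and the weak limits $q$ and $\lambda$. It also bounds $m_j$ in $L^2(I;W^{1,4/3})$. By \eqref{wc} and dominated convergence, $m_j\to m$ in $L^2(I;H^{-1})$. As $W^{1,4/3}$ embeds compactly into $L^2$, Ehrling's inequality gives $m_j\to m$ in $L^2(I\times\Sp)$. Hence, $H_j\to H$ in this space, and the energies converge.

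We multiply \eqref{weak} by a function in $C_c(I)$ and integrate in time. The integrand of \eqref{DE} is the product of $H_j-c_0$, which converges strongly in $L^2(I\times\Sp)$, and of a factor which converges weakly there. Every other term is a weakly convergent factor times a uniformly bounded factor converging in measure. If $\gamma=0$, the friction term vanishes in the limit, because $\|\gamma_jv_j\|_2^2\leq C\gamma_j\D_j$. We conclude by letting $\varphi$ range over a countable set which is dense in $C^2$.
\end{proof}

\subsection{Notions of solutions}

\begin{definition}[Classical solutions]
A classical solution on an interval $I$ consists of immersions $f(t):\Sigma\to\R^3$ with nonconstant mean curvature and of fields $v,q,\lambda$, all smooth on $I\times\Sigma$, such that \eqref{eq1}--\eqref{eq2} hold and $\partial_tf\cdot n=v\cdot n$.
\end{definition}

\begin{definition}[Weak solutions]\label{DefW}
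A global weak solution of \eqref{eq1}--\eqref{eq3} consists of $f\in C_w([0,\infty);H^2)$, of a tangent field $U\in L^2(0,\infty;H^1)$, and of $(q,\lambda)\in L^2_{\rm loc}([0,\infty);L^{4/3}\times\R)$, with the following properties.
\begin{enumerate}
\item[{\rm i)}] The maps $f(t)$ belong to $\B$ and are uniformly bi-Lipschitz, $f(0)=f_0$, and $\Vol(f(t))=\Vol(\Gamma_0)$ for all $t$.
\item[{\rm ii)}] Equation \eqref{cont} holds in the sense of distributions.
\item[{\rm iii)}] Equation \eqref{weak} holds for a.e. $t$, with $\St=\St(f,U)$. If $\gamma>0$, then $\partial_tf\in L^2(0,\infty;L^2)$ and $v$ is given by \eqref{defU}.
\item[{\rm iv)}] For $s=0$ and for a.e. $s>0$, and for all $t\geq s$,
\begin{equation}\label{EI}
E(f(t))+\int_s^t\!\!\int_\Sp\varrho\,\bigl(\gamma|v|^2+2\mu|\mathring DU|^2\bigr)\;\d z\,\d t'\leq E(f(s)).
\end{equation}
\end{enumerate}
If $\gamma=0$, the terms containing $v$ are omitted.
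\end{definition}

By \eqref{CG}, a weak solution is classical on every time interval on which it is smooth.

For $\gamma=0$, the time derivative enters Definition \ref{DefW} only through \eqref{cont}. The model is then an evolution law for the metric. Given a conformal factor $\varrho$, let $\mathcal F(\varrho)$ be the set of tangent fields $U\in H^1$ for which there are $f\in\B\cap W^{2,4}$, $q\in L^{4/3}$, and $\lambda\in\R$ with
$$
\varrho_f=\varrho,\qquad \Vol(f)=\Vol(\Gamma_0),\qquad E(f)\leq E(\Gamma_0),
$$
such that \eqref{weak} holds with $\gamma=0$ and $\St=\St(f,U)$.

\begin{definition}[Relaxed solutions and bendable metrics]
A global relaxed solution for $\gamma=0$ is a pair $\varrho\in C([0,\infty);L^2)$, $U\in L^2(0,\infty;H^1)$ solving \eqref{cont}, with $\varrho(0)=\varrho_{f_0}$, such that $U(t)$ lies in the closed convex hull of $\mathcal F(\varrho(t))$ for a.e. $t$.

A conformal factor $\varrho$ is bendable if $\{f\in\B:\varrho_f=\varrho\}$ contains a set which is compact and connected in the uniform topology, and whose elements are not all congruent.
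\end{definition}

\subsection{Main results}

\begin{theorem}[Local well-posedness]\label{T1}
Assume {\rm(A0)} with $\gamma>0$. Every smooth immersion of $\Sigma$ with nonconstant mean curvature is the initial value of a classical solution on a maximal interval $[0,T)$, $T>0$. This solution is unique up to reparametrization.
\end{theorem}

\begin{theorem}[Global solutions with friction]\label{T2}
Assume {\rm(A0)--(A2)} with $\gamma>0$. Then, there is a global weak solution with the following properties.
\begin{enumerate}
\item[{\rm i)}] Estimate \eqref{bilip} holds for all $t$, and $\nabla f\in L^2_{\rm loc}([0,\infty);W^{1,4})$.
\item[{\rm ii)}] The solution extends that of Theorem \ref{T1}. It is classical on $[0,\infty)\setminus\mathcal N$, where $\mathcal N\subset(0,\infty)$ is a compact set of measure zero.
\item[{\rm iii)}] Every sequence $t_j\to\infty$ has a subsequence along which translates of $f(t_j,\Sp)$ converge smoothly to an embedded sphere. This sphere has the area and the volume of $\Gamma_0$, and it solves the Helfrich equation $\e+qH=\lambda$ with constants $q$ and $\lambda$.
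\end{enumerate}
\end{theorem}

\begin{theorem}[Global solutions without friction]\label{T3}
Assume {\rm(A0)--(A2)} with $\gamma=0$. Then, there is a global relaxed solution $(\varrho,U)$ with the following property. In each of the two cases
\begin{enumerate}
\item[{\rm i)}] $\varrho(t)$ is not bendable for any $t\geq0$,
\item[{\rm ii)}] $\Gamma_0$ is a surface of revolution,
\end{enumerate}
there is a global weak solution $(f,U,q,\lambda)$ with $\varrho_f=\varrho$ and $\nabla f\in L^2_{\rm loc}([0,\infty);W^{1,4})$.
\end{theorem}

\begin{remark}
Let us point out what is not proved.
\begin{enumerate}
\item[{\rm i)}] We do not show that weak solutions are unique, nor that $\mathcal N$ is empty.
\item[{\rm ii)}] For $\gamma=0$ and data without symmetry, only the existence of a relaxed solution is unconditional. We do not know whether bendable conformal factors exist. This is a version, in the class $\B$, of the classical question of whether a closed surface can be bent continuously without stretching.
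\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S4}

We reduce the system to a quasilinear parabolic equation for a height function. Working in the base space $L^2$, we need only the variational theory of the Stokes problem.

Let $f_*$ be a smooth immersion of $\Sigma$, with normal $n_*$, shape operator $A_*$, and connection $\nabla^*$. Set $f_h=f_*+hn_*$ and
$$
X:=(L^2,H^4)_{7/8,8}=B^{7/2}_{2,8}(\Sigma).
$$
Then $X\hookrightarrow C^2\cap H^3$, and $H^4$ embeds compactly into $X$. Let $\mathcal U\subset X$ be the open set of all $h$ such that $|h||A_*|<1$ and the mean curvature of $f_h$ is not constant. For $h\in\mathcal U$, the map $f_h$ is an immersion. We denote its metric by $g$, its area element by $J\,\d A_*$, and we put $\sigma:=n\cdot n_*>0$. In this section, constants may depend on $h$ and $\gamma$.

\subsection{The mobility operator}
Write $v=\d f_h(Y)+Vn$, with a tangent field $Y\in H^1$ and with $V\in L^2$. In coordinates, $D_\Gamma v$ is $\frac12\mathcal L_Yg+VA$. Consider
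$$
\mathfrak a(v,\varphi):=\int_\Gamma\bigl(\gamma v\cdot\varphi+2\mu D_\Gamma v:D_\Gamma\varphi\bigr)\,\d A,\qquad \mathfrak b(v):=\Bigl(\dv_gY+HV,\ \int_\Gamma V\,\d A\Bigr).
$$
As $g\in C^1$ and $A\in C^0$, both are bounded on $H^1\times L^2$, and they depend smoothly on $h\in\mathcal U$. Since $\gamma>0$, the form $\mathfrak a$ controls $Y$ and $V$ in $L^2$, hence also $\mathcal L_Yg$. By the Euclidean Korn inequality in charts, it is coercive. The map $\mathfrak b$ is onto $L^2\times\R$, because $1$ and $H$ are linearly independent and $\dv_g$ maps $H^1$ onto the functions with zero mean.

By the theory of saddle point problems, \eqref{eq1}--\eqref{eq2}, with $-\e$ replaced by any $\phi\in L^2$, has a unique weak solution $(Y,V,q,\lambda)\in H^1\times L^2\times L^2\times\R$. The solution operator depends smoothly on $h$. We set $\mathcal M\phi:=V$.

The solution lies in $\ker\mathfrak b$ and satisfies $\mathfrak a(v,\varphi)=\int_\Gamma\phi\,n\cdot\varphi\,\d A$ for all $\varphi\in\ker\mathfrak b$. Therefore, $\mathcal M$ is symmetric on $L^2(\Gamma)$, it vanishes on ${\rm span}\{1,H\}$, and $(\mathcal M\phi,\phi)=\mathfrak a(v,v)$. If $\phi$ is orthogonal to $1$ and $H$, there is $\varphi\in\ker\mathfrak b$ with $n\cdot\varphi=\phi$ and $\mathfrak a(\varphi,\varphi)\leq C\|\phi\|_{L^2}^2$. Then,
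$$
\|\phi\|_{L^2}^2=\mathfrak a(v,\varphi)\leq C(\mathcal M\phi,\phi)^{1/2}\|\phi\|_{L^2}.
$$
Hence, $\mathcal M+\Pi$ is positive definite, where $\Pi$ is the orthogonal projection onto ${\rm span}\{1,H\}$.

\subsection{Existence and uniqueness}
By \eqref{grad}, $\e=\sigma\mathcal E(h)h+\mathcal R(h)$, where $\mathcal E(h):=\frac12g^{ij}g^{kl}\nabla^*_{ijkl}$. The remainder $\mathcal R(h)$ is affine in the third derivatives of $h$, with coefficients depending smoothly on the derivatives of order at most two. Thus, $\mathcal R:\mathcal U\to L^2$ is smooth. For normal graphs, the system is equivalent to
\begin{equation}\label{graph}
\partial_th+\mathcal Q(h)h=-\sigma^{-1}\mathcal M\mathcal R(h),\qquad \mathcal Q(h):=\sigma^{-1}\mathcal M\,\sigma\,\mathcal E(h).
\end{equation}

We show that $-\mathcal Q(h)$, with domain $H^4$, generates an analytic semigroup on $L^2$. Define
$$
\mathcal G:=\sigma^{-1}(\mathcal M+\Pi)(J\sigma)^{-1},\qquad \mathcal E'u:=\tfrac12\nabla^*_{kl}\bigl(J\sigma^2g^{kl}g^{ij}\nabla^*_{ij}u\bigr)+u .
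$$
The operator $\mathcal G$ is bounded, symmetric, and positive definite on $L^2(\d A_*)$. The coefficients of $\mathcal E'$ lie in $C^1\cap H^2$, so that $\mathcal E'-J\sigma^2\mathcal E(h)$ is compact from $H^4$ to $L^2$. By ellipticity, $\mathcal E':H^4\to L^2$ is a Fredholm operator of index zero. It is symmetric and positive definite, hence bijective and self-adjoint. It follows that $\mathcal G\mathcal E'$ is self-adjoint and positive for the equivalent scalar product $(\mathcal G^{-1}\cdot,\cdot)$. Finally, $\mathcal Q(h)-\mathcal G\mathcal E'$ is compact from $H^4$ to $L^2$, and so it has relative bound zero. This proves the generation property.

Theorem \ref{Parab} now solves \eqref{graph} uniquely in $\mathbb E:=W^{1,8}(0,T;L^2)\cap L^8(0,T;H^4)$. The time $T$ can be chosen locally uniformly with respect to $h(0)\in\mathcal U$.

\subsection{Smoothness}
We use the parameter method of \cite{EPS}. Write \eqref{graph} as $\partial_th=\Phi_0(h)$. Let $\psi_\beta$ be the flow of a smooth vector field $\Xi$ on $\Sigma$, and let $\Phi_\beta$ be the right-hand side obtained from the reference immersion $f_*\circ\psi_\beta$. It is smooth in $(\beta,h)$. As the problem is invariant under reparametrization,
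\begin{equation}\label{equiv}
\Phi_0(h)\circ\psi_\beta=\Phi_\beta(h\circ\psi_\beta).
\end{equation}
Hence, $h^{\alpha,\beta}(t):=h((1+\alpha)t)\circ\psi_{\beta t}$ solves
$$
\partial_th^{\alpha,\beta}=(1+\alpha)\Phi_{\beta t}(h^{\alpha,\beta})+\beta\,\Xi h^{\alpha,\beta},\qquad h^{\alpha,\beta}(0)=h(0).
$$
For small $T$, the linearization of this problem at $\alpha=\beta=0$ is invertible by maximal regularity. By the implicit function theorem, $h^{\alpha,\beta}\in\mathbb E$ depends smoothly on $(\alpha,\beta,h(0))$. Differentiating at $\alpha=\beta=0$, we find that all functions $t^{i+j}\partial_t^i\Xi^jh$ belong to $\mathbb E$ and depend continuously on $h(0)$. Since $\Xi$ is arbitrary, $h$ is smooth for $t>0$, and it depends continuously on $h(0)\in\mathcal U$ in the topology of $C^\infty_{\rm loc}((0,T]\times\Sigma)$.

The analogue of \eqref{equiv} holds for $v$, $q$, and $\lambda$. Differentiating these identities in $\beta$ shows that $\Phi_0(h)$, $v$, $q$, and $\lambda$ are smooth and depend smoothly on $h\in C^\infty(\Sigma)\cap\mathcal U$. If $h(0)$ is smooth, the implicit function argument also applies to $h(t)\circ\psi_\beta$, and it gives smoothness in space up to $t=0$. The time derivatives are then obtained from $\partial_th=\Phi_0(h)$.

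Taking for $f_*$ the initial immersion, we obtain a classical solution. Conversely, every classical solution is, for a short time after any given instant, a normal graph solving \eqref{graph}. This gives uniqueness, and hence a maximal solution. Theorem \ref{T1} is proved.

\subsection{A uniform existence time}

\begin{lemma}\label{Life}
Assume {\rm(A0)--(A2)} with $\gamma>0$. For every $R>0$ there is $\tau=\tau(\gamma,R)>0$ such that every classical solution starting in $\Ad_R$ exists on $[0,\tau]$. Up to translations and reparametrizations, these solutions form a relatively compact set in $C^\infty_{\rm loc}((0,\tau]\times\Sp)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Stress}.$(iii)$, the balanced parametrizations with zero mean of the surfaces in $\Ad_R$ are bounded in $H^4$. Their closure is compact in $C^2$. It consists of embeddings, which have nonconstant mean curvature by \eqref{nondeg}. Given $f$ in this closure, choose a smooth embedding $f_*$ close to $f$ in $C^2$. All elements of the closure near $f$ are normal graphs over $f_*$. Their height functions are bounded in $H^4$, since composition and inversion of such diffeomorphisms preserve $H^4$ bounds. By the compactness of $H^4\hookrightarrow X$, they tend to the height function of $f$ in $X$ as the surfaces tend to $f$. The results above thus give a common existence time and compactness near $f$. A finite cover completes the proof.
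\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We first estimate the scheme uniformly in $L$ and $\gamma$. We then let $L\to\infty$ and study the regularity of the limit.

\subsection{Estimates independent of $L$ and $\gamma$}\label{S51}
By Theorem \ref{KS}.(i), the Willmore flow starting in $\Ad$ exists for all times. Consider a smoothing arc, as long as it satisfies \eqref{trap}, and write $\|\w\|$ for $\|\w\|_{L^2(\Gamma)}$. On the arc, $\|\w\|\geq L\geq1$. Lemma \ref{Curv} and \eqref{grad} give
\begin{equation}\label{A4}
\|A\|_4\leq C\|\w\|^{1/4},\qquad \|\e-\w\|_2\leq C\|\w\|^{1/2}.
\end{equation}
Therefore, if $L$ is large enough,
$$
\frac{\d}{\d s}E=-\int_\Gamma\e\,\w\;\d A\leq-\|\w\|^2+C\|\w\|^{3/2}\leq-\tfrac12\|\w\|^2 .
$$
By \eqref{enid}, $E$ does not increase in step (a) either. As long as \eqref{trap} holds, summing over the smoothing arcs thus gives
\begin{equation}\label{arcs}
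\sum\int\|\w\|^{5/4}\;\d s\leq L^{-3/4}\sum\int\|\w\|^2\;\d s\leq2E(\Gamma_0)L^{-3/4}.
\end{equation}
Area and volume are constant in step (a), and they change at a rate of at most $C\|\w\|$ in step (b). Their total change is at most $CL^{-3/4}$, which is less than $\eta/2$ for large $L$. By continuity, \eqref{trap} is never violated. Each smoothing arc has finite duration by \eqref{arcs}, and it ends in $\Ad_L$. Moreover, $t_{k+1}-t_k\geq\tau(\gamma,L)/2$. Hence, the scheme is defined for all $t\geq0$ as soon as $L\geq L_0$, with $L_0$ independent of $\gamma$.

We parametrize the successive arcs by Lemma \ref{Gauge}, starting from $f_0$. We use the material velocity in step (a) and the velocity $-\w n$ in step (b). The result is a continuous path of balanced parametrizations, which we call the \emph{extended path}. Omitting the smoothing arcs, we obtain piecewise smooth, right-continuous functions $f_L,\varrho_L,U_L,v_L,q_L,\lambda_L$ of the time $t$. By \eqref{enid} and \eqref{Ubound},
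\begin{equation}\label{EIL}
E(f_L(t))+\int_s^t\D_L\;\d t'\leq E(f_L(s))\quad\text{for }s\leq t,\qquad \|U_L\|_{H^1}^2\leq C\D_L .
\end{equation}

On a smoothing arc, the rate of strain is $-\w A$. By \eqref{A4}, its norm in $L^{4/3}$ is at most $C\|\w\|^{5/4}$. From \eqref{Ubound}, \eqref{defU}, and the trace of \eqref{CG}, we infer
$$
\|\partial_sf\|_2+\|\partial_s\varrho\|_{(C^1)'}\leq C\|\w\|^{5/4}.
$$
By \eqref{arcs}, the total variation of $f$ in $L^2$ and of $\varrho$ in $(C^1)'$ along all smoothing arcs is at most $CL^{-3/4}$. Consequently, for $s\leq t$,
\begin{align}
\Bigl\|f_L(t)-f_L(s)-\int_s^t(v_L-\nabla f_L\,U_L)\;\d t'\Bigr\|_2&\leq CL^{-3/4},\label{appf}\\
\Bigl\|\varrho_L(t)-\varrho_L(s)+\int_s^t\dv(\varrho_LU_L)\;\d t'\Bigr\|_{(C^1)'}&\leq CL^{-3/4}.\label{apprho}
\end{align}

\subsection{Passage to the limit as $L\to\infty$}\label{S52}
Let $\gamma>0$ be fixed. By \eqref{EIL}, along a sequence $L\to\infty$, we have $v_L\rightharpoonup v$ in $L^2(0,\infty;L^2)$ and $U_L\rightharpoonup U$ in $L^2(0,\infty;H^1)$. Estimate \eqref{appf} gives
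$$
\|f_L(t)-f_L(s)\|_2\leq C_\gamma|t-s|^{1/2}+CL^{-3/4}.
$$
By \eqref{bilip} and the Arzel\`a-Ascoli argument, a subsequence of $f_L$ converges in $L^2$, locally uniformly in time, to some $f\in C([0,\infty);L^2)$ with $f(0)=f_0$. The bound \eqref{bilip} gives $f\in C_w([0,\infty);H^2)$, and \eqref{wc} holds for every $t$. In particular, $\Vol(f(t))=\Vol(\Gamma_0)$.

Passing to the limit in \eqref{appf} and \eqref{apprho}, we obtain \eqref{defU} and \eqref{cont}. Lemma \ref{Clos} and a diagonal argument provide $q$ and $\lambda$, the force balance, and item $(i)$. They also allow us to assume that $E(f_L(s))\to E(f(s))$ for a.e. $s$. Since
$$
\D_L=\int_\Sp\varrho_L\bigl(\gamma|v_L|^2+2\mu|\mathring DU_L|^2\bigr)\;\d z,
$$
inequality \eqref{EI} follows from \eqref{EIL} by lower semicontinuity. Thus, $(f,U,q,\lambda)$ is a global weak solution.

\subsection{Partial regularity}
Let $[0,T_0)$ be the maximal interval of Theorem \ref{T1} for the datum $\Gamma_0$. No smoothing occurs before $T_0-1/L$. Hence, the weak solution is the classical one on $[0,T_0)$. Let $\mathcal N$ be the set of times having no neighborhood in $[0,\infty)$ on which the solution is smooth. It is a closed subset of $[T_0,\infty)$.

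Set $\D_*(t):=\liminf_L\D_L(t)$. By Fatou's lemma, $\D_*\in L^1(0,\infty)$. Suppose that $\D_*(t')<R$. Along a subsequence, Lemma \ref{Stress}.$(ii)$ gives $f_L(t',\Sp)\in\Ad_{C_R}$. Let $\tau_R:=\tau(\gamma,C_R)$. By Lemma \ref{Life}, the classical solution which the scheme follows at time $t'$ exists at least up to $t'+\tau_R$. By step (a), no smoothing occurs in $(t',t'+\tau_R-1/L)$.

Again by Lemma \ref{Life}, a further subsequence of these classical solutions converges smoothly on compact subsets of $(t',t'+\tau_R)$, after reparametrization. The construction in Lemma \ref{Gauge} is continuous in the smooth topology, and $SO(3)$ is compact. Thus, a subsequence of $(f_L,U_L,q_L,\lambda_L)$ converges smoothly there as well, and its limit is $(f,U,q,\lambda)$. We have shown that
\begin{equation}\label{epoch}
\D_*(t')<R\quad\Longrightarrow\quad\mathcal N\cap(t',t'+\tau_R)=\emptyset .
\end{equation}
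Every point of $\mathcal N$ at which $\D_*$ is finite is therefore the left endpoint of a component of the complement of $\mathcal N$. There are only countably many such points, and so $\mathcal N$ has measure zero.

Since $\D_*$ is integrable, for every large $t$ there is $t'\in(t-\frac34\tau_1,t-\frac14\tau_1)$ with $\D_*(t')<1$. By \eqref{epoch}, $t\notin\mathcal N$. Hence, $\mathcal N$ is bounded, and item $(ii)$ follows.

\subsection{Long-time behavior}
Let $t_j\to\infty$. By the last argument and Lemma \ref{Life}, the solutions at times $t_j+s$, $|s|\leq\tau_1/8$, converge smoothly along a subsequence, after translation and reparametrization. The limit is a classical solution. It is embedded by \eqref{bilip}, and it has the area and the volume of $\Gamma_0$. By \eqref{EI}, its dissipation vanishes, so that $v=0$. Equation \eqref{eq1} then reads $\nabla_\Gamma q-qHn=(\e-\lambda)n$. Thus, $q$ is constant and $\e+qH=\lambda$. This proves item $(iii)$ and Theorem \ref{T2}.

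\section{Proof of Theorem \ref{T3}}\label{S6}

We run the scheme with parameters $\gamma_j\downarrow0$ and $L_j\to\infty$, and we index the approximations by $j$. Estimate \eqref{appf} no longer gives compactness in time. As in \cite{KV}, we first pass to the limit in the Cauchy-Green tensor, and then we recover the deformation from it.

\subsection{The relaxed solution}
By \eqref{EIL}, we may assume that $U_j\rightharpoonup U$ in $L^2(0,\infty;H^1)$. The factors $\varrho_j(t)$ are bounded in $H^1\cap L^\infty$, and \eqref{apprho} gives
\begin{equation}\label{rhoeq}
\|\varrho_j(t)-\varrho_j(s)\|_{(C^1)'}\leq C|t-s|^{1/2}+CL_j^{-3/4}.
\end{equation}
Hence, a subsequence converges in $L^2$, locally uniformly in time, to some $\varrho\in C([0,\infty);L^2)$ with $\varrho(0)=\varrho_{f_0}$. By \eqref{apprho}, equation \eqref{cont} holds.

Fix $t$, and take a subsequence along which $\D_j(t)$ is bounded and $U_j(t)$ converges weakly in $H^1$. After translations, a further subsequence of $f_j(t)$ converges weakly in $H^2$. Lemma \ref{Clos}, applied to data which are constant in time, shows that
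\begin{equation}\label{cluster}
\text{the weak limit of }U_j(t)\text{ along any such subsequence lies in }\mathcal F(\varrho(t)).
\end{equation}

By Mazur's lemma, there are finite convex combinations $\sum_{j\geq i}\theta_{ij}U_j(t)$ which converge to $U(t)$ in $H^1$ as $i\to\infty$, for a.e. $t$. By Fatou's lemma, for a.e. $t$ there is $d<\infty$ such that $\sum_j\theta_{ij}\D_j(t)\leq d$ for infinitely many $i$. Fix such a time $t$, and consider only these $i$. Then, $\mathcal F(\varrho(t))$ is not empty by \eqref{cluster}.

Let $\ell\in(H^1)'$ satisfy $\ell\leq\kappa$ on $\mathcal F(\varrho(t))$, and let $R>0$. By \eqref{cluster}, $\ell(U_j(t))\leq\kappa+o(1)$ along the indices with $\D_j(t)\leq R$. The other indices have total weight at most $d/R$. By \eqref{EIL}, their contribution to the convex combination has norm at most $CdR^{-1/2}$. Letting $i\to\infty$ and then $R\to\infty$, we get $\ell(U(t))\leq\kappa$. By the Hahn-Banach theorem, $(\varrho,U)$ is a relaxed solution.

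\subsection{Recovery of the shape from the metric}
Take all maps on the extended paths, subtract their means, and apply arbitrary rotations of $\R^3$. Let $\mathcal K$ be the closure of the resulting set in $L^2$. By \eqref{bilip}, $\mathcal K$ is a compact subset of $\B$, and on it the $L^2$, the uniform, and the weak $H^2$ topologies coincide. The quotient $\mathcal K_0:=\mathcal K/SO(3)$ is a compact metric space. We write $[f]$ for the class of $f$ modulo orientation-preserving rigid motions. By \eqref{wc}, the map $[f]\mapsto\varrho_f$ is continuous from $\mathcal K_0$ to $L^2$.

$\bullet$ {\it Step 1: The fibers are totally disconnected.}
We claim that, in both cases of the theorem and for every $t$, each compact connected subset of
$$
\mathcal K_0(t):=\{[f]\in\mathcal K_0:\varrho_f=\varrho(t)\}
$$
has at most one point. In case $(i)$, the preimage of such a set in $\mathcal K$ is compact and connected, because $SO(3)$ is so. Its elements are therefore congruent. The set has then at most two points, and hence at most one.

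In case $(ii)$, let the axis of $\Gamma_0$ be the third coordinate axis. By the uniqueness in Lemma \ref{Par}, after a fixed rotation of $\Sp$, the map $f_0$ commutes with all rotations about this axis. Classical solutions, the Willmore flow, and the gauge of Lemma \ref{Gauge} are unique. Hence, the extended paths keep this symmetry. By conformality, every class in $\mathcal K_0$ then has a unique representative with zero mean of the form
$$
f(\vartheta,\phi)=\bigl(r(\vartheta)\cos\phi,\ r(\vartheta)\sin\phi,\ \zeta(\vartheta)\bigr),\qquad r=\varrho_f^{1/2}\sin\vartheta,\qquad (\zeta')^2=\varrho_f-(r')^2,
$$
in polar coordinates. By compactness, this representative depends continuously on the class. On $\mathcal K_0(t)$, the functions $r$ and $|\zeta'|$ are fixed. As $f\in H^2$, $\zeta'$ is continuous on $(0,\pi)$, and so it has a sign on each component $(\vartheta_1,\vartheta_2)$ of $\{|\zeta'|>0\}$. This is the sign of $\zeta(\vartheta_2)-\zeta(\vartheta_1)$, which is a continuous function on $\mathcal K_0(t)$ with at most two values. All these signs are thus constant on connected subsets. They determine $f$, and the claim follows.

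$\bullet$ {\it Step 2: Equicontinuity.}
Let $s_j\leq s_j'$ both tend to $t$. We claim that the distance between $[f_j(s_j)]$ and $[f_j(s_j')]$ tends to zero. If not, then along a subsequence the parts of the extended paths between these two points are compact connected subsets of $\mathcal K_0$ of diameter at least $\eps>0$. A further subsequence converges in the Hausdorff distance to a compact connected set of diameter at least $\eps$. By \eqref{rhoeq} and the bound on the variation along smoothing arcs, the conformal factors on these parts tend to $\varrho(t)$ uniformly in $(C^1)'$. The limit set thus lies in $\mathcal K_0(t)$, contrary to Step 1.

By the Arzel\`a-Ascoli argument, a subsequence of $[f_j]$ converges locally uniformly to a continuous path in $\mathcal K_0$.

$\bullet$ {\it Step 3: Choice of the rigid motions.}
No element of $\mathcal K$ has its image in a plane. Hence, the matrices $\int_\Sp f\otimes f\,\d z$, $f\in\mathcal K$, are uniformly positive definite. If $f,\hat f\in\mathcal K$ have sufficiently close classes, then $\int_\Sp f\otimes\hat f\,\d z$ has positive determinant. Its orthogonal polar factor is the unique rotation $Q$ minimizing $\|f-Q\hat f\|_2$, and it depends continuously on $(f,\hat f)$.

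On successive short time intervals, we use this rotation to align the limit path with its representative at the left endpoint. After a fixed translation, this lifts the limit path to some $f\in C([0,\infty);L^2)$ with $f(0)=f_0$. Aligning $f_j(t)$ with $f(t)$ in the same way, we find rigid motions $Q_j(t)$, measurable in $t$, with $Q_j(t)f_j(t)\to f(t)$ in $L^2$ for every $t$.

$\bullet$ {\it Step 4: Conclusion.}
At each fixed time, equations \eqref{eq1}--\eqref{eq2} are invariant under rigid motions, provided that $v_j$ is rotated with the surface. The quantities $\varrho_j$, $U_j$, $q_j$, $\lambda_j$, and $\D_j$ are unchanged. Lemma \ref{Clos} involves no time derivative, so it applies to $Q_jf_j$. It gives \eqref{weak} with $\gamma=0$, and $\nabla f\in L^2_{\rm loc}([0,\infty);W^{1,4})$. By \eqref{wc}, $\varrho_f=\varrho$. The weak continuity of $f$, the volume constraint, and \eqref{EI} follow as in Subsection \ref{S52}. Theorem \ref{T3} is proved.

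\appendix

\section{Results from surface theory}

\begin{theorem}[Monotonicity formula; {\cite{Simon}, \cite[Appendix A]{KS}}]\label{Mono}
Let $\Gamma$ be a smooth, properly embedded surface and let $O\subset\Gamma$ be relatively open. Set
$$
\Theta_O(x,R):=\int_{O\cap B_R(x)}\Bigl(\frac1{R^2}+\frac{H^2}{16}-\frac{Hn\cdot(y-x)}{2R^2}\Bigr)\;\d A(y).
$$
If the relative boundary of $O$ does not meet $B_{R_0}(x)$, then $\Theta_O(x,\cdot)$ is nondecreasing on $(0,R_0]$, and it is at least $\pi$ if $x\in O$. If $\Gamma$ is closed, then $\Theta_\Gamma\leq W(\Gamma)/4$. Moreover, every closed immersed surface with $W<8\pi$ is embedded \cite{LiYau}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{LS}
A smooth embedded sphere in $\R^3$ with area $4\pi$ and $W\leq8\pi-\delta$ has a conformal parametrization over $\Sp$ with $\|\nabla f\|_{H^1}+\|\log\varrho\|_\infty\leq C_\delta$.
\end{theorem}

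\begin{theorem}[Balanced uniformization; \cite{AB,DE,ES,Hersch}]\label{Bal}
Every smooth embedded sphere has a balanced parametrization, which is unique up to a rotation of $\Sp$. It can locally be chosen to depend continuously on the surface in the smooth topology, and smoothly along smooth families.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2 and Lemma 4.1]{KS}}]\label{KS}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] The Willmore flow of a smooth immersed sphere in $\R^3$ with $W\leq8\pi$ exists smoothly for all times.
\item[{\rm(ii)}] Let $M\subset\R^3$ be a smooth, noncompact, properly embedded Willmore surface with $\int_M|A|^2\,\d A<\infty$ and $\liminf_{R\to\infty}|M\cap B_R(0)|/(\pi R^2)<2$. Let $I(x)=(x-x_0)/|x-x_0|^2$, where $x_0\notin M$. Then, $I(M)\cup\{0\}$ is a smooth closed Willmore surface.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Bryant}]\label{Bryant}
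Every smooth embedded Willmore sphere in $\R^3$ is round.
\end{theorem}

\section{Quasilinear parabolic equations}

\begin{theorem}[{\cite{deSimon}, \cite[Theorem 5.1.1]{PS}}]\label{Parab}
Let $X_1\hookrightarrow X_0$ be densely embedded Hilbert spaces, let $1<p<\infty$, and let $\mathcal U$ be open in $(X_0,X_1)_{1-1/p,p}$. Let $\mathcal Q:\mathcal U\to\mathcal L(X_1,X_0)$ and $F:\mathcal U\to X_0$ be locally Lipschitz continuous. Assume that $-\mathcal Q(h_*)$, with domain $X_1$, generates an analytic semigroup on $X_0$. Then, $\mathcal Q(h_*)$ has maximal $L^p$-regularity on bounded intervals. Moreover, there is $T>0$ such that, for all $h_0$ near $h_*$, the problem
$$
\partial_th+\mathcal Q(h)h=F(h),\qquad h(0)=h_0,
$$
has a unique solution in $W^{1,p}(0,T;X_0)\cap L^p(0,T;X_1)\cap C([0,T];\mathcal U)$, which depends continuously on $h_0$.
\end{theorem}

\end{document}
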